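\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{obs}[prop]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Reading a Dulac germ from one orbit]{Reading a Dulac germ and its analytic moduli from the length of $\eps$-neighborhoods of one orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

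\begin{abstract}
We study the length $A_f(x_0,\eps)$ of the $\eps$-neighborhood of an orbit of a Dulac germ $f$. For parabolic $f$, Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c expanded it up to its first oscillating term and recovered from it the formal class of $f$. We expand it to all orders, by a series which is both asymptotic and convergent.

We then show that its asymptotics determine the germ itself. The lengths of two different orbits of attracting Dulac germs, parabolic or not, differ by at least a fixed power of $\eps$.

Finally, we read the analytic moduli of a parabolic Dulac germ in the $\eps$-plane. A theta function built from $A_f(x_0,\eps)$ continues along every path avoiding $2\pi i\Z$, and its singularities give all the sectorial Fatou coordinates and all the horn maps.
\end{abstract}
\maketitle

\section{Introduction}

\emph{How much of a return map can be recovered from the size of the neighborhoods of a single orbit?} Let $f$ be a germ on $(0,d)$ attracting to $0$, and let $A_f(x_0,\eps)$ be the Lebesgue measure of the $\eps$-neighborhood of the orbit of $x_0$. Its leading term as $\eps\to0$ gives the multiplicity of the fixed point \cite{EZZ,MRZ}. For an analytic parabolic germ, finitely many terms give the formal class \cite{Res13}. After them the length oscillates, and its power-logarithmic expansion stops \cite{Res14}.

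We work with \emph{Dulac germs}, a class containing the return maps of hyperbolic polycycles \cite{Ily}. For a parabolic Dulac germ, Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{MRRZ} introduced a continuous time length $A^c_f$. They expanded it in a transseries $\widehat A^c_{\widehat f}$, located the first oscillating term of $A_f-A_f^c$, and read the formal class from the terms preceding it \cite[Theorems B and C]{MRRZ}. They proposed to read the analytic moduli by comparing sectorial lengths in the $\eps$-plane. These moduli were later constructed in the phase plane by Marde\v si\'c and Resman \cite{MR}.

More is known when $f$ is \emph{analytic at the origin}. Marde\v si\'c, Radunovi\'c and Resman \cite{MRR} obtained a complete oscillatory expansion of $A_f$, a distributional expansion, and the meromorphic continuation of the zeta function of the orbit. They raised the problem of determining the analytic class from the continuous time expansion or from the distributional one. Klime\v s, Marde\v si\'c, Radunovi\'c and Resman \cite{KMRR} read the \'Ecalle--Voronin invariants from a theta function of the orbit, by comparing it with the Borel transform of the formal Fatou coordinate. These works do not cover Dulac germs, whose expansions contain logarithms and may diverge, and which have infinitely many petals.

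We prove four results.
\smallskip

\textbf{1. Theorem A.} For a parabolic Dulac germ, $A_f-A^c_f$ is the sum of an explicit series in the iterates of $f$, which is at once convergent and asymptotic. This extends \cite[Theorem B]{MRRZ} to all orders, and the pointwise expansion of \cite{MRR} to Dulac germs.
\smallskip

\textbf{2. Theorem B.} The values of $A_f$ along \emph{any one sequence} $\eps_k\to0$, up to flat errors, determine $f$ and $x_0$. This holds for all attracting Dulac germs. In the parabolic case we compute the leading term of the difference of two lengths, and deduce that $\widehat A^c_{\widehat f}$ determines $f$. So the formal class in \cite[Theorem C]{MRRZ} is replaced by the germ itself, at the necessary price of using all orders. This also answers the problem of \cite{MRR}, for both expansions.
\smallskip

\textbf{3. Theorem C.} The theta function of an orbit of a parabolic Dulac germ is resurgent. Its singularity at $0$ gives the Fatou coordinates of all petals, and its other singularities give the Fourier coefficients of all horn maps. This carries out the proposal of \cite{MRRZ} and extends the results of \cite{KMRR} on real orbits to Dulac germs.
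\smallskip

\textbf{4. Theorem D.} The zeta function of the orbit continues along all paths avoiding a discrete set of real points. In contrast with \cite{MRR}, it need not be meromorphic. It is so exactly when the leading term of $\mathrm{id}-f$ has no logarithm.
\smallskip

The theta function, and the idea of recovering a Fatou coordinate from it by a Hankel integral, come from \cite{KMRR}. Theorem C$(iii)$ is an analogue of \'Ecalle's bridge equation \cite{Ec,DS}. Our proof uses no formal Borel transform: we derive resurgence from the sectorial coordinates. Return maps of non-hyperbolic polycycles are not treated.
\medskip

\paragraph{\textbf{Organization of the paper}}
Section~\ref{sec:main} contains the definitions and the statements, and Section~\ref{sec:ex} three examples. In Section~\ref{sec:newton} we expand the flow of $f$ in a Newton series. Sections~\ref{sec:A}--\ref{sec:D} prove Theorems A--D. The Appendix constructs the Fatou coordinates with the estimates we need.

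\section{Lengths of $\eps$-neighborhoods of orbits and main results}\label{sec:main}

Throughout, $u=-\log x$, $t=2\eps$ and $\bl=-1/\log\eps$. A function is \emph{flat} if it is $O$ of every power of its variable. Sectors lie on the Riemann surface of the logarithm and may have any finite opening.

\subsection{Dulac germs and their Fatou coordinates}

\begin{defi}
A \emph{Dulac germ} is a real germ $f$ at $0^+$ which extends holomorphically to a standard quadratic domain and has there a uniform asymptotic expansion
\[
\widehat f=c\,x^{\lambda}+\sum_{i\ge1}x^{\lambda_i}P_i(u),\qquad c>0,\quad 0<\lambda<\lambda_1<\lambda_2<\cdots,
\]
with real polynomials $P_i$ and finitely generated exponents. It is \emph{attracting} if $f(x)<x$ for small $x>0$, and \emph{parabolic} if $c=\lambda=1$ and $f\ne\mathrm{id}$.
\end{defi}

We use three facts from \cite{Ily} and \cite[Section 24]{IY}. A standard quadratic domain contains small sectors of every opening. Dulac germs are closed under composition. Two Dulac germs with the same expansion are equal (\emph{quasi-analyticity}).

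All Dulac germs below are attracting. We put $g=\mathrm{id}-f$ and take $x_0$ so small that $f$ is analytic with $0<f'<1$ on $(0,x_0]$. The orbit is $x_n=f^{\circ n}(x_0)$, and its gaps $t_n=g(x_n)$ decrease.

For parabolic $f$, the expansion of $g$ begins with $x^\alpha P(u)$, where
\[
P(u)=au^m+\cdots,\qquad \alpha>1,\quad a>0,\quad m\ge0.
\]
Our $m$ is the opposite of the one in \cite{MRRZ}. Put
\[
\omega(t)=\frac{(\alpha^m/a)^{1/\alpha}}{\alpha-1}\;t^{\frac1\alpha-1}(-\log t)^{-\frac m\alpha},\qquad W=\omega\circ g .
\]
The variable $w=\omega(2\eps)$ is our chart on the $\eps$-plane. By the $j$-th \emph{petal} we mean the sectors $|\arg w-j\pi|\le\pi-\eta$, $\eta>0$, each taken near infinity. Estimates on a petal are uniform on each of these sectors.

\begin{prop}\label{prop:fatou}
Let $f$ be parabolic.

$(1)$ On every sector, $W\sim x/((\alpha-1)g)$ and $W'\sim-1/g$. The inverses $g^{-1}$ and $W^{-1}$ exist on every sector, and $F=W\circ f\circ W^{-1}$ satisfies $F(w)=w+1+o(1)$.

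$(2)$ On the $j$-th petal, $j\in\Z$, there is a holomorphic $T_j$, unique up to a constant, with $T_j\circ F=T_j+1$ and $T_j\sim w$. Moreover $T_j'\to1$, and the inverse $T_j^{-1}(z)\sim z$ exists on the petal.

$(3)$ Let $j'=j\pm1$ and $\sigma=\sin\frac{(j+j')\pi}2\in\{\pm1\}$. For large $\sigma\im z$, the function $T_j\circ T_{j'}^{-1}(z)-z$ is a convergent power series in $e^{2\pi i\sigma z}$.
\end{prop}

The functions $T_j\circ W$ are the sectorial Fatou coordinates of \cite{MR}, and $\Psi=T_0\circ W$ is the real Fatou coordinate of \cite{Fatou,MRRZ}; see the Appendix. We extend $\Psi$ to $(0,x_0]$ by the Abel equation. We fix all constants by $\Psi(x_0)=0$ and by requiring that, near $\arg w=j\pi+\pi/2$,
\begin{equation}\label{eq:horn}
T_j=T_{j+1}+\sum_{(-1)^jl\ge1}a_{j,l}\,e^{2\pi il\,T_{j+1}} .
\end{equation}
The $a_{j,l}$ are the Fourier coefficients of the \emph{horn maps} of $f$.

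\subsection{The three lengths}
Each gap contributes $\min(t_n,t)$ to the length, and the two ends contribute $t$. Since the gaps decrease,
\begin{equation}\label{eq:min}
A_f(x_0,\eps)=t+\sum_{n\ge0}\min(t_n,t)=\min_{n\ge0}\big(x_n+(n+1)t\big).
\end{equation}
For parabolic $f$, put $X=\Psi^{-1}$, so that $X(n)=x_n$. The \emph{continuous critical time} is $\tau_\eps=\Psi(g^{-1}(t))=T_0(\omega(t))$. The \emph{continuous time length} of \cite{MRRZ} and the \emph{mean length} are
\[
A^c_f(x_0,\eps)=g^{-1}(t)+(\tau_\eps+1)t,\qquad
\overline A_f(x_0,\eps)=\eps+\int_0^1A_f(X(\theta),\eps)\,d\theta .
\]
The \emph{formal length} $\widehat A^c_{\widehat f}$ of \cite{MRRZ} is the transseries $\widehat g^{-1}(t)+t\,\widehat\Psi(\widehat g^{-1}(t))$, where $\widehat\Psi$ is the formal Fatou coordinate. It is defined up to a term $K\eps$, $K\in\R$.

\subsection{Theorem A}
A \emph{block expansion} is an asymptotic expansion in increasing powers of $\eps$ of the form
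\[
\sum_i\eps^{\nu_i}\bl^{\mu_i}H_i(\bl,\bl\log\bl),
\]
where the $H_i$ are \emph{convergent} power series and the sequence $(\nu_i)$ is finite or tends to $+\infty$. The blocks are functions, so the expansion is unique and requires none of the section functions of \cite{MRRZ}. Put
\[
D_k=\sum_{i=0}^k(-1)^{k-i}\binom ki f^{\circ i},\qquad h_\eps=\lceil\tau_\eps\rceil-\tau_\eps .
\]

\begin{thmA}
Let $f$ be a parabolic Dulac germ.

$(i)$ For all small $\eps$,
\begin{equation}\label{eq:A}
A_f(x_0,\eps)=A^c_f(x_0,\eps)+\sum_{k\ge2}\binom{h_\eps}k\,D_k\big(g^{-1}(2\eps)\big).
\end{equation}
The remainder after the term $k=N\ge1$ is at most
\[
C\,g^{-1}(2\eps)\,\frac{N!}{r(r+1)\cdots(r+N)},\qquad r=\frac{\tau_\eps}2,
\]
with $C$ independent of $N$ and $\eps$. For fixed $N$ this is $O(\eps^{N+1-N/\alpha}\bl^{-Nm/\alpha})$. The same holds for $\overline A_f$, with $\binom{h_\eps}k$ replaced by $\int_0^1\binom hk\,dh$.

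$(ii)$ The functions $D_k(g^{-1}(2\eps))$ and $\frac d{d\eps}(A^c_f/\eps)$ have block expansions. Expanding the blocks of the latter gives the derivative of $\widehat A^c_{\widehat f}/\eps$.
\end{thmA}

Since $D_2\sim gg'$, the term $k=2$ is the oscillating term of \cite[Theorem B$(iii)$]{MRRZ}. The expansion of $\overline A_f$ is obtained by averaging the periodic coefficients. For analytic germs it is therefore the distributional expansion, by \cite[Theorem A$(3)$]{MRR}.

\subsection{Theorem B}
Let $f_1,f_2$ be attracting Dulac germs, with orbits $(x_n)$ and $(y_n)$. The index $1$ or $2$ refers to the corresponding germ and orbit.

\begin{thmB}
Suppose that $f_1\ne f_2$ or $x_0\ne y_0$.

$(i)$ There is $N$ such that $|A_{f_1}(x_0,\eps)-A_{f_2}(y_0,\eps)|\ge\eps^N$ for all small $\eps$.

$(ii)$ Let both germs be parabolic with $g_1\sim g_2$, and put $\delta=\Psi_1-\Psi_2$. If $L$ is any of the lengths $A$, $A^c$, $\overline A$, then
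\[
L_1-L_2\sim2\eps\,\delta\big(g_1^{-1}(2\eps)\big).
\]
If $f_1=f_2$, then $\delta$ is a nonzero constant. Otherwise $\delta'\sim-(f_1-f_2)/g_1^2$.

$(iii)$ Let $f_1\ne f_2$ be parabolic, let $L$ be $A^c$ or $\overline A$, and let $K\in\R$. Then $L_1-L_2-K\eps$ is not flat along any sequence $\eps_k\to0$. Moreover $\widehat A^c_{\widehat f_1}-\widehat A^c_{\widehat f_2}\ne K\eps$.
\end{thmB}

In particular, if $g_1\sim g_2$ and $f_1-f_2\sim b\,x^\beta u^k$ with $\beta\ne2\alpha-1$, then for a suitable $K$
\begin{equation}\label{eq:contact}
A^c_1-A^c_2-K\eps\sim\frac{b\,x^{\beta-\alpha+1}u^{k-m}}{a\,(2\alpha-1-\beta)}\quad\text{at } x=g_1^{-1}(2\eps).
\end{equation}

\subsection{Theorem C}
The graph of $A_f$ is a polygonal line with corners at $\eps=t_n/2$, and $A_f\sim\alpha t\,\omega(t)$ (Section~\ref{sec:newton}). So the length determines the \emph{theta function}
\[
\Theta(s)=\sum_{n\ge n_0}e^{-s\,\omega(t_n)},\qquad\re s>0 .
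\]
Here $n_0$ is large; changing it adds an entire function. For analytic germs, $\Theta$ is the fractal theta function of \cite{KMRR}.

Put $\Pi_j=\{s:(-1)^j\re s>0\}$ and
\[
E_{j,l}(s)=\int^{\infty}e^{-sw+2\pi il\,T_j(w)}\,T_j'(w)\,dw,\qquad s\in\Pi_j .
\]
The integral is taken along $\arg w=j\pi$, and the choice of its initial point affects it only by an entire function. Let $\mathcal H_\theta$ be the contour which comes from infinity along $\arg s=-\theta-\pi$, turns counterclockwise on $|s|=1$, and leaves along $\arg s=-\theta+\pi$. Its two rays are always integrated together, so only the difference of the two branches enters.

\begin{thmC}
Let $f$ be a parabolic Dulac germ.

$(i)$ $\Theta$ continues analytically along every path in $\C\setminus2\pi i\Z$. Denote by $\Theta_j$ its branch on $\Pi_j$ reached by turning on $|s|=1$ from $\arg s=0$ to $\arg s=-j\pi$.

$(ii)$ Let $j\in\Z$ and $|\theta-j\pi|<\pi/2$. If $|\arg w-\theta|<\pi/2$ and $\re(we^{-i\theta})$ is large, then
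\[
T_j'(w)=\frac1{2\pi i}\int_{\mathcal H_\theta}e^{sw}\,\Theta(s)\,ds .
\]

$(iii)$ For $(-1)^jl\ge1$, the coefficient $a_{j,l}$ is the only number for which
\[
\Theta_{j+1}-\Theta_{j-1}-2\pi il\,a_{j,l}\,E_{j+1,l}
\]
extends holomorphically from $\Pi_{j+1}$ to a neighborhood of $2\pi il$.
\end{thmC}

The half-planes in $(ii)$ exhaust the $j$-th petal. Thus $\Theta$ gives every $T_j$, and hence every $E_{j,l}$; the constants are fixed by $T_0(\omega(t_n))=n$ and \eqref{eq:horn}. It also gives the differences of the \emph{sectorial lengths} $A^{c,j}_f=g^{-1}(t)+\big(T_j(\omega(t))+1\big)t$, which are
\[
A^{c,j}_f-A^{c,j+1}_f=2\eps\sum_{(-1)^jl\ge1}a_{j,l}\,e^{2\pi il\,T_{j+1}(\omega(2\eps))}.
\]

By \cite[Theorem B]{MR}, two parabolic Dulac germs with $a=1$ and the same formal class are conjugate on a standard quadratic domain, by a holomorphic map tangent to the identity, if and only if their horn maps agree up to the constants in the Fatou coordinates. (This is stated there for $\alpha=2$, to which a power substitution reduces the general case.) In our normalization, the condition is that their coefficients agree up to $a_{j,l}\mapsto e^{2\pi ilc}a_{j,l}$, with a single $c\in\C$. So Theorem C reads the complete analytic modulus.

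\subsection{Theorem D}
The geometric zeta function of the orbit, in the sense of \cite{LvF}, is $\zeta(s)=\sum_nt_n^s$.

\begin{thmD}
Let $f$ be a parabolic Dulac germ. There is a closed discrete set $\Sigma\subset(-\infty,1-1/\alpha]$ such that $\zeta$ continues analytically along every path in $\C\setminus\Sigma$. It is meromorphic on $\C$ if and only if $m=0$.
\end{thmD}

\section{Examples}\label{sec:ex}

\begin{example}[An explicit sum]
For $f(x)=x/(1+x)$, put $z=\tau_\eps+1/x_0$ and $h=h_\eps$. Then $g^{-1}(t)=1/z$ and $t=1/(z(z+1))$, and \eqref{eq:A} becomes
\[
A_f-A^c_f=-\frac{h(1-h)}{z(z+1)(z+h)}=\sum_{k\ge2}\binom hk\frac{(-1)^kk!}{z(z+1)\cdots(z+k)} .
\]
\end{example}

\begin{example}[No finite order suffices]
Let $f_1(x)=x/(1+x)$, and let $f_2$ be its Taylor polynomial of degree $n\ge3$. Choose the orbits so that $\delta(0^+)=0$. Theorem B$(ii)$ gives
\[
|A_{f_1}-A_{f_2}|\sim\frac{(2\eps)^{n/2}}{n-2}.
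\]
The germs are not analytically conjugate: $f_1$ embeds in a flow holomorphic at $0$, and a nonlinear polynomial tangent to the identity does not \cite{Sz64}. So no fixed order of the length determines the analytic class, and $N$ in Theorem B$(i)$ cannot be uniform.
\end{example}

\begin{example}[Equal box dimensions]
The orbits of $x-x^k$ and $x+x^k\log x$, $k\ge2$, both have box dimension $1-1/k$. By Theorem D, the zeta function of the first is meromorphic and that of the second is not.
\end{example}

\section{The Newton series of the flow}\label{sec:newton}

Let $f$ be parabolic. By Proposition~\ref{prop:fatou}, $X=W^{-1}\circ T_0^{-1}$ is holomorphic on a right half-plane, where
\begin{equation}\label{eq:X}
X(z)\sim c_0\,z^{-\frac1{\alpha-1}}(\log z)^{-\frac m{\alpha-1}},\qquad c_0>0 .
\end{equation}
By Cauchy's estimates we may differentiate this relation for real $z$, so $X$ is convex near $+\infty$.

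\begin{lem}\label{lem:legendre}
Let $\eps$ be small. Put $\phi(v)=X(v)+(v+1)t$ and $A_\theta=\min_{v\in\theta+\mathbb N_0}\phi(v)$, $0\le\theta<1$. The minimum is attained at the point of $\theta+\Z$ in $[\tau_\eps,\tau_\eps+1)$, and
\[
A_f=A_0=\phi(\tau_\eps+h_\eps),\qquad A^c_f=\max_\theta A_\theta=\phi(\tau_\eps),
\]
\[
\overline A_f=\int_0^1A_\theta\,d\theta=\int_0^1\phi(\tau_\eps+h)\,dh .
\]
\end{lem}

\begin{proof}
By \eqref{eq:min}, $A_\theta=A_f(X(\theta),\eps)+\theta t$. The difference $\phi(v+1)-\phi(v)=t-g(X(v))$ has the sign of $v-\tau_\eps$, which locates the minimum. Finally $\phi(\tau_\eps)=\phi(\tau_\eps+1)=A_f^c$, and $\phi$ is convex between these two points.
\end{proof}

Since $\tau_\eps\sim\omega(t)$ and $g^{-1}(t)\sim(\alpha-1)t\,\omega(t)$, all three lengths are equivalent to $\alpha t\,\omega(t)$. The next estimate uses the classical remainder formula for Newton interpolation \cite{No}.

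\begin{lem}\label{lem:newton}
There is $C$ such that for all large $\tau$, all $h\in[0,1]$ and all $N\ge1$, with $r=\tau/2$,
\[
\Big|X(\tau+h)-\sum_{k=0}^N\binom hkD_k(X(\tau))\Big|\le C\,h\,X(\tau)\frac{N!}{r(r+1)\cdots(r+N)} .
\]
\end{lem}

\begin{proof}
The number $D_k(X(\tau))$ is the $k$-th forward difference of $X$ at $\tau$. So the sum is the value at $h$ of the polynomial interpolating $X(\tau+\cdot)$ at $0,\dots,N$. With $p(z)=z(z-1)\cdots(z-N)$, Hermite's formula gives the error as
\[
\frac1{2\pi i}\oint\frac{p(h)}{p(z)}\,\frac{X(\tau+z)}{z-h}\,dz .
\]
By \eqref{eq:X}, $|X(\tau+z)|\le C X(\tau)$ for $\re z\ge-r$, so we may move the contour to $\re z=-r$. On this line $|p(z)(z-h)|\ge|z|^2(r+1)\cdots(r+N)$ and $\int|z|^{-2}|dz|=\pi/r$. Finally $|p(h)|\le hN!$.
\end{proof}

Put $\xi=1/\Psi'$, so that $X'=\xi\circ X$. Dividing the estimate by $h$ and letting $h\to0$, we get
\begin{equation}\label{eq:xi}
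\xi(x)=\sum_{k=1}^N\frac{(-1)^{k-1}}kD_k(x)+O\big(x\,\Psi(x)^{-N-1}\big).
\end{equation}
Each $D_k$ is a linear combination of Dulac germs. Hence $\xi$ has on the real axis an expansion $\widehat\xi$ in powers of $x$, with coefficients polynomial in $u$, beginning with $-x^\alpha P(u)$. By \eqref{eq:xi}, $\widehat\xi$ is the formal infinitesimal generator of $\widehat f$, that is, $\widehat\Psi'=1/\widehat\xi$.

\section{Proof of Theorem A}\label{sec:A}

We first substitute $g^{-1}$ into an expansion, along the lines of \cite[Section 5]{MRRZ}. Let $\mathcal K$ be the set of germs with an asymptotic expansion $\sum x^{\gamma_i}R_i(u)$, where the $R_i$ are rational and the $\gamma_i$ increase to $+\infty$ or are finite in number. It is closed under sums, products, and division by non-flat elements.

\begin{lem}\label{lem:block}
If $\varphi\in\mathcal K$, then $\varphi(g^{-1}(2\eps))$ has a block expansion, obtained by formal substitution.
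\end{lem}

\begin{proof}
Define $y$ by $y^\alpha P(q)=t$, where $q=-\log y$. We claim that $g^{-1}(t)$, as a function of $y$, lies in $\mathcal K$ with first term $y$. Start with $Y=y$. If the expansion of $g(Y)-t$ begins with $y^{\alpha+\gamma}R(q)$, $\gamma>0$, subtract from $Y$ the term
\[
y^{1+\gamma}\,\frac{R(q)}{\alpha P(q)-P'(q)} .
\]
By Taylor's formula this removes that first term. All exponents $\gamma$ lie in the semigroup generated by the exponents of $g/x^\alpha$, so they tend to infinity. The mean value theorem turns $g(Y)-t=O(y^N)$ into $Y-g^{-1}(t)=O(y^{N-\alpha})$, which proves the claim. By Taylor's formula again, $\varphi(g^{-1}(t))$ lies in $\mathcal K$ as a function of $y$.

It remains to see that $y^\gamma R(q)$ is a block. Put $q=(1+z)/(\alpha\bl)$. The equation $\alpha q-\log P(q)=\bl^{-1}-\log2$ becomes
\[
z=-m\,\bl\log\bl+\bl\,B(z,\bl),
\]
with $B$ analytic at $(0,0)$. By the implicit function theorem, $z$ is a convergent series in $(\bl,\bl\log\bl)$ without constant term. Therefore $y^\gamma R(q)=t^{\gamma/\alpha}P(q)^{-\gamma/\alpha}R(q)$ has the required form.
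\end{proof}

\begin{proof}[Proof of Theorem A]
$(i)$ We have $D_0=\mathrm{id}$ and $D_1(X(\tau_\eps))=-t$. Hence
\[
\phi(\tau_\eps+h)-\phi(\tau_\eps)=X(\tau_\eps+h)-D_0(X(\tau_\eps))-hD_1(X(\tau_\eps)).
\]
Apply Lemma~\ref{lem:newton}, and then put $h=h_\eps$ or integrate in $h$, according to Lemma~\ref{lem:legendre}. The bound tends to $0$ as $N\to\infty$, since $\prod_{i\le N}i/(r+i)\to0$. Its order for fixed $N$ follows from $\tau_\eps\sim\omega(t)$ and $g^{-1}(t)\sim(\alpha-1)t\,\omega(t)$.

$(ii)$ Differentiation gives
\[
\frac d{dt}\Big(\frac{A^c_f}t\Big)=\Big(\frac1{gg'}-\frac x{g^2}+\frac1{\xi g'}\Big)\circ g^{-1}(t).
\]
The function in parentheses and all the $D_k$ lie in $\mathcal K$, so Lemma~\ref{lem:block} applies. The same identity holds for the formal length, because $\widehat\Psi'=1/\widehat\xi$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

The proof rests on the following observation. If two sequences $(p_n)$ and $(q_n)$ attain their minima at $n_1$ and $n_2$, then
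\begin{equation}\label{eq:compare}
p_{n_1}-q_{n_1}\le\min p-\min q\le p_{n_2}-q_{n_2}.
\end{equation}
By \eqref{eq:min}, lengths can thus be compared through orbits, without expanding either length.

\begin{lem}\label{lem:orbits}
Suppose that $f_1\ne f_2$ or $x_0\ne y_0$. After possibly exchanging the two orbits, there is $N$ such that $x_n-y_n\ge x_n^N$ for all large $n$.
\end{lem}

\begin{proof}
\emph{The case $f_1\ne f_2$.} By quasi-analyticity we may assume that $f_1(x)-f_2(x)\ge x^N$ for small $x$. If $x_n\ge y_n$ for some large $n$, then
\[
x_{n+1}-y_{n+1}\ge f_1(x_n)-f_2(x_n)\ge x_{n+1}^N,
\]
and we conclude by induction. Otherwise $x_n<y_n$ for all large $n$. Since $f_2'<1$,
\[
y_n-x_n\ge f_2(y_n)-f_2(x_n)>f_1(x_n)-f_2(x_n)\ge x_n^N .
\]
Treating separately $x_n\ge y_n/2$ and $x_n<y_n/2$, we get $y_n-x_n\ge y_n^{N+1}$ for large $n$.

\emph{The case $f_1=f_2=f$.} Assume $x_0>y_0$. Put $M=\alpha$ if $f$ is parabolic, and $M=1$ otherwise. Then $f'(x)\ge(f(x)/x)^{M+1}$ for small $x$. In the parabolic case this follows from $g'\sim\alpha g/x$. In the other cases it follows from $f'\sim\lambda f/x$, $\lambda\ge1$ and $\lim f/x<1$. So $f$ does not decrease distances in the coordinate $x^{-M}$. Hence $y_n^{-M}\ge x_n^{-M}+\eta$ for some $\eta>0$ and all large $n$, which gives $x_n-y_n\ge x_n^{M+2}$.
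\end{proof}

\begin{proof}[Proof of Theorem B]
$(i)$ Order the orbits as in Lemma~\ref{lem:orbits}. Let $n$ be the first index at which the minimum \eqref{eq:min} for $f_1$ is attained. It tends to infinity as $\eps\to0$. Also $t<g_1(x_{n-1})<x_{n-1}$, so $x_n>f_1(t)\ge t^{N'}$ for a fixed $N'$. By \eqref{eq:compare},
\[
A_{f_1}-A_{f_2}\ge x_n-y_n\ge t^{NN'} .
\]

$(ii)$ If $f_1=f_2$, the claim on $\delta$ is clear. Let $f_1\ne f_2$. The Abel equations give
\[
\delta(f_1(x))-\delta(x)=\Psi_2(f_2(x))-\Psi_2(f_1(x))\sim\frac{f_1(x)-f_2(x)}{g_1(x)} .
\]
The left side equals $-g_1(x)\delta'(x^*)$ for some $x^*\sim x$. By \eqref{eq:xi}, $\delta'=(\xi_2-\xi_1)/(\xi_1\xi_2)$ is either flat or equivalent to a monomial $Cx^\mu u^k$. The first case is excluded, since $f_1-f_2$ is not flat. Hence $\delta'\sim-(f_1-f_2)/g_1^2$.

In both cases $\delta$ is equivalent to a nonzero multiple of a monomial $x^\mu u^k$ or of $\log u$. In particular $\delta(x^*)\sim\delta(x)$ whenever $x^*\sim x$.

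Put $d=X_1-X_2$. By \eqref{eq:X}, $X_1\sim X_2$. The mean value theorem gives
\[
\delta(X_1(v))=\Psi_2(X_2(v))-\Psi_2(X_1(v))\sim\frac{d(v)}{g_1(X_1(v))},\qquad v\to+\infty .
\]
Let $\tau_1,\tau_2$ be the two critical times, and let $I=[\tau_1,\tau_1+1]\cup[\tau_2,\tau_2+1]$. Since $\tau_1\sim\tau_2$, we have $X_1(v)\sim g_1^{-1}(t)$ uniformly for $v\in I$. Thus $d(v)\sim t\,\delta(g_1^{-1}(t))$ uniformly on $I$.

By Lemma~\ref{lem:legendre} and \eqref{eq:compare}, for every $\theta$,
\[
\min_Id\le A_{1,\theta}-A_{2,\theta}\le\max_Id .
\]
Putting $\theta=0$, maximizing each length over $\theta$, or integrating over $\theta$ preserves these bounds. This proves $(ii)$ for the three lengths.

$(iii)$ If $g_1\not\sim g_2$, the leading terms $\alpha t\,\omega(t)$ of the two lengths are different monomials, both larger than $\eps$, and the first claim follows. Let $g_1\sim g_2$. Moving an initial point towards $0$ subtracts an arbitrary positive multiple of $\eps$ from $A^c$ and from $\overline A$. So we may assume $K=0$ and apply $(ii)$.

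Finally, suppose that the formal lengths differ by $K\eps$. A convergent block is determined by its transseries. So, by Theorem A$(ii)$, the derivative of $(A^c_1-A^c_2)/\eps$ is flat. Then $A^c_1-A^c_2-K'\eps$ is flat for some $K'$, which we have just excluded.
\end{proof}

\begin{obs}[Reconstruction from the expansion]
The passage from the expansion of the length to $f$ can be made explicit. Take for $f_2$ a truncation of $\widehat f$ containing the leading term of $g$. By Theorem B$(ii)$, the leading term of $A^c_f-A^c_{f_2}$ modulo $\R\eps$ gives the next monomial of $\widehat f$.

The series is then summed by a formula of Carleman type \cite{Ca}. For large $C$, put $\kappa(z)=z+C\sqrt{1+z}+C$, so that $\Phi(z)=f(e^{-\kappa(z)})$ is bounded and holomorphic on $\re z\ge0$. Let $S_R(z)$ be the sum of the terms of $\widehat f$ with exponent at most $R+1$, evaluated at $x=e^{-\kappa(z)}$. The function $(\Phi-S_R)e^{Rz}$ is bounded, so Poisson's formula gives, for $z>0$,
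\[
\Big|\Phi(z)-S_R(z)+\frac{e^{-Rz}}\pi\int_\R S_R(iy)\,e^{iRy}\frac{z\,dy}{z^2+y^2}\Big|\le e^{-Rz}\sup|\Phi| .
\]
Letting $R\to\infty$ recovers $f$ from $\widehat f$.
\end{obs}

\section{Proof of Theorem C}\label{sec:C}

We need three lemmas. The first is the standard Borel--Laplace inversion. Let $\varphi$ be holomorphic on the $j$-th petal, with $|\varphi|\le e^{o(|w|)}$. Put
\[
\mathcal B\varphi(s)=\int_b^\infty e^{-sw}\varphi(w)\,dw .
\]
Rotating the end of the path inside the petal continues $\mathcal B\varphi$ to the sector $|\arg s+j\pi|<3\pi/2$. Changing $b$ adds an entire function.

\begin{lem}\label{lem:borel}
For $\theta$ and $w$ as in Theorem C$(ii)$,
\[
\varphi(w)=\frac1{2\pi i}\int_{\mathcal H_\theta}e^{sw}\mathcal B\varphi(s)\,ds .
\]
If $\mathcal B\varphi$ extends holomorphically from $\Pi_j$ to a neighborhood of $0$, then $\varphi=0$.
\end{lem}

\begin{proof}
Rotate so that $\theta=0$. Take $b>0$ so large that the domain of $\varphi$ contains a closed sector with vertex $b$ and half-opening larger than $\pi/2$. Integrating along a suitable ray of this sector gives $|\mathcal B\varphi(s)|\le C|e^{-bs}|/|s|$ for $|s|\ge1$ and $|\arg s|\le\pi$.

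For real $w>b$, apply Laplace inversion on the line $\re s=1$, and bend the line into $\mathcal H_0$ by Jordan's lemma. Analytic continuation gives the formula for $\re w>b$. If $\mathcal B\varphi$ is holomorphic at $0$, its branches on the two rays agree, and the integral vanishes.
\end{proof}

We have $E_{j,k}(s)=\mathcal B\varphi(s-2\pi ik)$ with $\varphi=e^{2\pi ik(T_j-w)}T_j'$. Therefore $E_{j,k}$ \emph{is singular at} $2\pi ik$, and it continues to the opposite half-plane across each of the two half-lines of $i\R\setminus\{2\pi ik\}$. For $j'=j\pm1$, let $E_{j,k}^{\,j'}$ be the continuation to $\Pi_{j'}$ along which $\arg(s-2\pi ik)$ goes from $-j\pi$ to $-j'\pi$.

Fix $R>2\pi$ and let $\Delta=\{|s|<R\}$. We write $\equiv$ for equality modulo functions holomorphic on the whole disc $\Delta$.

\begin{lem}\label{lem:cross}
Let $j'=j\pm1$, and let $\sigma$ be as in Proposition~\ref{prop:fatou}$(3)$. There are numbers $c_{k,l}$, independent of $R$, such that for all large $L$
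\[
E^{\,j'}_{j,k}\equiv\sum_{\sigma k\le\sigma l\le L}c_{k,l}\,E_{j',l}\quad\text{on }\Pi_{j'}\cap\Delta .
\]
Moreover $c_{0,0}=1$ and $c_{k,0}=0$ for $k\ne0$. If $j'=j+1$ and $\sigma l\ge1$, then $c_{0,l}=2\pi il\,a_{j,l}$.
\end{lem}

\begin{proof}
Put $\chi=T_j\circ T_{j'}^{-1}$. By Proposition~\ref{prop:fatou}$(3)$, there is a Fourier expansion
\[
e^{2\pi ik\chi(z)}\chi'(z)=\sum_{\sigma l\ge\sigma k}c_{k,l}\,e^{2\pi ilz}.
\]
Since $\chi(z+1)=\chi(z)+1$, the mean of the left side over a period is $1$ for $k=0$ and $0$ otherwise. This gives $c_{k,0}$. Differentiating \eqref{eq:horn} gives $c_{0,l}$.

Compute $E_{j,k}$ along the ray $\arg w=(j+j')\pi/2$, which lies in both petals. The integral converges on the half-plane $U=\{\sigma\im s<2\pi\sigma k\}$ and equals $E^{\,j'}_{j,k}$ on $U\cap\Pi_{j'}$. Insert
\[
e^{2\pi ikT_j}T_j'=\sum_{\sigma k\le\sigma l\le L}c_{k,l}\,e^{2\pi ilT_{j'}}T_{j'}'+O\big(e^{-2\pi L|w|}\big).
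\]
On $U\cap\Pi_{j'}$, each term of the sum gives $c_{k,l}E_{j',l}$. The remainder gives a function holomorphic on $\{\sigma\im s<2\pi L\}$. This half-plane contains $U$ and $\Delta$ when $L$ is large. By analytic continuation, the identity holds on its intersection with $\Pi_{j'}$.
\end{proof}

\begin{lem}\label{lem:plana}
For $L\ge R$, we have $\Theta\equiv\sum_{|k|\le L}E_{0,k}$ on $\Pi_0\cap\Delta$.
\end{lem}

\begin{proof}
Put $z_0=n_0-\frac12$, $\Gamma_\pm=z_0+e^{\pm i\pi/4}\R_+$ and $q_\pm=e^{\pm2\pi iz}$. Let $\varphi$ be holomorphic on the closed wedge between these rays, with $\varphi=O(|z|^{-1-\eta})$ for some $\eta>0$. The residue theorem for $\varphi(z)\cot\pi z$ gives the Abel--Plana formula
\begin{equation}\label{eq:plana}
\sum_{n\ge n_0}\varphi(n)=\int_{z_0}^\infty\varphi\,dz+\sum_\pm\int_{\Gamma_\pm}\varphi\,\frac{q_\pm}{1-q_\pm}\,dz .
\end{equation}
Take $\varphi(z)=\exp(-sT_0^{-1}(z))$ with $s>0$. The left side is $\Theta(s)$, because $T_0(\omega(t_n))=n$. Write
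\[
\frac q{1-q}=q+\dots+q^L+\frac{q^{L+1}}{1-q}.
\]
Move the integrals of $\varphi q_\pm^k$, $k\le L$, to the real axis and substitute $z=T_0(w)$. Together with the first integral in \eqref{eq:plana}, they give the $E_{0,k}$ with $|k|\le L$.

On $\Gamma_\pm$, the function $1-q_\pm$ stays away from $0$, and $|q_\pm|=e^{-\sqrt2\pi|z-z_0|}$. Since $T_0^{-1}(z)\sim z$, the two remaining integrals are holomorphic in $s\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
$(i)$ Call a function on one of the half-discs $\Pi_0\cap\Delta$, $\Pi_1\cap\Delta$ \emph{admissible} if it is $\equiv$ to a finite linear combination of functions $E_{j,k}$, with $j$ of the corresponding parity. By Lemma~\ref{lem:plana}, $\Theta$ is admissible.

For a component $J$ of $(i\R\cap\Delta)\setminus2\pi i\Z$, let $\Delta_J$ be the union of $J$ and the two half-discs. An admissible function extends holomorphically to $\Delta_J$. By Lemma~\ref{lem:cross}, its restriction to the other half-disc is again admissible.

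The open sets $\Delta_J$ cover $\Delta\setminus2\pi i\Z$, and any two of them meet exactly in the two half-discs. A path in $\Delta\setminus2\pi i\Z$ splits into finitely many pieces, each lying in one $\Delta_J$. So $\Theta$ continues along it. As $R$ is arbitrary, $(i)$ follows.

$(ii)$ We claim that on $\Pi_j\cap\Delta$
\begin{equation}\label{eq:sheet}
\Theta_j\equiv E_{j,0}+\text{a finite combination of functions }E_{i,l}\text{ with }l\ne0 .
\end{equation}
For $j=0$ this is Lemma~\ref{lem:plana}. Make a half-turn on $|s|=1$, in either direction, and apply Lemma~\ref{lem:cross}. Since $c_{0,0}=1$, the term $E_{j,0}$ produces $E_{j\pm1,0}$ and terms with $l\ne0$. Since $c_{k,0}=0$ for $k\ne0$, the other terms produce only terms with $l\ne0$. This proves \eqref{eq:sheet} by induction.

Each $E_{i,l}$ with $l\ne0$ extends to the slit plane $\Omega=\C\setminus\{iy:|y|\ge2\pi\}$. As $R$ is arbitrary, $\Theta_j-E_{j,0}$ extends holomorphically to $\Omega$. The contour $\mathcal H_\theta$ lies over $\Omega$, so this difference contributes nothing to the integral. Now apply Lemma~\ref{lem:borel} to $\varphi=T_j'$.

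$(iii)$ Since $\Theta_j-E_{j,0}$ is single-valued on $\Omega$, we have on $\Pi_{j+1}$
\[
\Theta_{j+1}-\Theta_{j-1}=E_{j,0}^{\,j+1}-E_{j,0}^{\,j-1}.
\]
Take $R>2\pi|l|$ and apply Lemma~\ref{lem:cross}. The first term becomes a combination of the $E_{j+1,k}$ with $(-1)^jk\ge0$, and the second a combination of the $E_{j-1,k}$ with $(-1)^jk\le0$. All these terms extend to a neighborhood of $2\pi il$, except $2\pi il\,a_{j,l}E_{j+1,l}$. The number $a_{j,l}$ is unique because $E_{j+1,l}$ is singular at $2\pi il$.
\end{proof}

\section{Proof of Theorem D}\label{sec:D}

Put $s_0=1-1/\alpha$. By \eqref{eq:X}, $t_n\sim Cn^{-1/s_0}(\log n)^{-m/(\alpha-1)}$, so $s_0$ is the abscissa of convergence of $\zeta$. Apply \eqref{eq:plana} to $\varphi(z)=g(X(z))^s$, $s>1$. For all $s\in\C$, locally uniformly, this function has polynomial growth on $\Gamma_\pm$. So the integrals over $\Gamma_\pm$ are entire in $s$. Up to an entire function,
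\[
\zeta(s)=\int_0^{x_*}\frac{g(x)^s}{-\xi(x)}\,dx,
\]
where $x_*>0$ may be taken arbitrarily small.

By the expansions of $g$ and $\xi$, the integrand has the asymptotic expansion
\[
x^{\alpha(s-1)}P(u)^{s-1}\sum_{\gamma\ge0}x^\gamma R_\gamma(u,s),\qquad R_\gamma\in\R[s,u,1/P(u)],
\]
locally uniformly in $s$. The exponents $\gamma$ form a closed discrete set. Put $s_\gamma=s_0-\gamma/\alpha$ and $\Sigma=\{s_\gamma\}$. In any given right half-plane, $\zeta$ is the sum of a holomorphic function and finitely many functions
\[
J_\gamma(s)=\int_{u_*}^\infty e^{-\alpha(s-s_\gamma)u}P(u)^{s-1}R_\gamma(u,s)\,du,\qquad u_*=-\log x_* .
\]
Take $u_*$ larger than the moduli of the zeros of $P$. Rotating the path of integration in $\{|u|\ge u_*\}$ continues $J_\gamma$ to the universal cover of $\C\setminus\{s_\gamma\}$. This proves the first claim.

If $m=0$, then $P$ is constant and $R_\gamma$ is a polynomial, so each $J_\gamma$ is meromorphic. If $m\ge1$, then $t_n^{s_0}=o(1/n)$, so $(s-s_0)\zeta(s)\to0$ as $s\downarrow s_0$. Thus $s_0$ is not a pole. It is a singular point, by Landau's theorem on Dirichlet series with positive coefficients. Hence $\zeta$ is not meromorphic at $s_0$. \qed

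\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:fatou}]
$(1)$ On every sector $g\sim ax^\alpha u^m$. Cauchy's estimates give $g'\sim\alpha g/x$ and $g''=O(g/x^2)$. Substitution in $\omega$ gives $W\sim x/((\alpha-1)g)$, and Cauchy's estimates then give $W'\sim-1/g$.

As functions of $u$, the maps $\log W$ and $-\log g$ have derivatives tending to $\alpha-1$ and $\alpha$, uniformly on horizontal half-strips. So they are injective far out in each half-strip. By Rouch\'e's theorem, they cover the far part of any given half-strip. This gives the inverses. Finally,
\[
W(f(x))-W(x)=-g(x)\int_0^1W'(x-vg(x))\,dv\to1 .
\]

$(2)$ We use the product formula for the generator, which goes back to Szekeres \cite{Sz58}. By Taylor's formula,
\[
Q:=\frac{g\,f'}{g\circ f}=1+O(g^2/x^2)=1+O(W^{-2}).
\]
Let $j$ be even. For small $\eta$ and large $R$, we have $|F(w)-w-1|\le\frac12\sin\eta$ on the sector $S=R+\{|\arg z|<\pi-\eta\}$, lifted around $\arg w=j\pi$. Hence $F(S)\subset S$, and $|F^{\circ n}(w)|\ge c_\eta(|w|+n)$ on $S$. The union of such sectors as $\eta\to0$ is simply connected and contains the petal. On this union define
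\[
T_j'(w)=-\frac1{g(x)W'(x)}\prod_{n\ge0}Q(f^{\circ n}(x)),\qquad x=W^{-1}(w).
\]
The product is $1+O(1/w)$ on each $S$, so $T_j'\to1$. By the definition of $Q$, $(T_j'\circ F)F'=T_j'$. Thus $T_j\circ F-T_j$ is constant, and the constant is $1$ because $T_j'\to1$.

For odd $j$, use $F^{-1}(w)=w-1+o(1)$, the opposite sectors, and the product $\prod_{n\ge1}Q(f^{\circ(-n)}(x))^{-1}$.

Since $T_j\sim w$, Rouch\'e's theorem on discs $|w-z|\le\eta'|z|$, with $\eta'$ small, gives the inverse. If $\widetilde T\sim w$ is another solution, then $\widetilde T\circ T_j^{-1}(z)-z$ extends to an entire $1$-periodic function. It is $o(|z|)$ on a vertical strip, hence constant.

$(3)$ Near infinity in a sector around $\sigma i\R_+$, the function $T_j\circ T_{j'}^{-1}(z)-z$ is $1$-periodic and $o(|z|)$. As a function of $e^{2\pi i\sigma z}$, it therefore has a removable singularity at $0$.
\end{proof}

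The uniqueness in $(2)$ identifies $T_j\circ W$ with the coordinates of \cite[Theorem A]{MR}, up to constants. The real coordinate of \cite{Fatou} is the sum of a function with derivative equivalent to $-1/g$ and a function tending to $0$. Like $\Psi$, it therefore satisfies
\[
\Psi(x)-\Psi(y)=\lim_{n\to\infty}\frac{f^{\circ n}(y)-f^{\circ n}(x)}{g(f^{\circ n}(x))},
\]
so the two differ by a constant.

\begin{thebibliography}{99}

\bibitem{Ca} T. Carleman, \emph{Les fonctions quasi analytiques}, Gauthier-Villars, Paris, 1926.

\bibitem{DS} A. Dudko, D. Sauzin, \emph{On the resurgent approach to \'Ecalle--Voronin's invariants}, arXiv:1307.8095.

\bibitem{Ec} J. \'Ecalle, \emph{Les fonctions r\'esurgentes, Tome II}, Publ. Math. d'Orsay, 1981.

\bibitem{EZZ} N. Elezovi\'c, V. \v Zupanovi\'c, D. \v Zubrini\'c, \emph{Box dimension of trajectories of some discrete dynamical systems}, Chaos Solitons Fractals 34 (2007), 244--252.

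\bibitem{Ily} Y. Ilyashenko, \emph{Finiteness theorems for limit cycles}, Transl. Math. Monogr. 94, Amer. Math. Soc., 1991.

\bibitem{IY} Y. Ilyashenko, S. Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{KMRR} M. Klime\v s, P. Marde\v si\'c, G. Radunovi\'c, M. Resman, \emph{Reading analytic invariants of parabolic diffeomorphisms from their orbits}, arXiv:2112.14324.

\bibitem{LvF} M. L. Lapidus, M. van Frankenhuijsen, \emph{Fractal geometry, complex dimensions and zeta functions}, 2nd ed., Springer, 2013.

\bibitem{MRR} P. Marde\v si\'c, G. Radunovi\'c, M. Resman, \emph{Fractal zeta functions of orbits of parabolic diffeomorphisms}, Anal. Math. Phys. 12 (2022); arXiv:2010.05955.

\bibitem{MR} P. Marde\v si\'c, M. Resman, \emph{Analytic moduli for parabolic Dulac germs}, Russian Math. Surveys 76 (2021); arXiv:1910.06129.

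\bibitem{Fatou} P. Marde\v si\'c, M. Resman, J.-P. Rolin, V. \v Zupanovi\'c, \emph{The Fatou coordinate for parabolic Dulac germs}, J. Differential Equations 266 (2019); arXiv:1710.01268.

\bibitem{MRRZ} P. Marde\v si\'c, M. Resman, J.-P. Rolin, V. \v Zupanovi\'c, \emph{Length of $\eps$-neighborhoods of orbits of Dulac maps}, arXiv:1606.02581.

\bibitem{MRZ} P. Marde\v si\'c, M. Resman, V. \v Zupanovi\'c, \emph{Multiplicity of fixed points and growth of $\eps$-neighborhoods of orbits}, J. Differential Equations 253 (2012), 2493--2514.

\bibitem{No} N. E. N\"orlund, \emph{Le\c cons sur les s\'eries d'interpolation}, Gauthier-Villars, Paris, 1926.

\bibitem{Res13} M. Resman, \emph{$\eps$-neighborhoods of orbits and formal classification of parabolic diffeomorphisms}, Discrete Contin. Dyn. Syst. 33 (2013), 3767--3790.

\bibitem{Res14} M. Resman, \emph{$\eps$-neighborhoods of orbits of parabolic diffeomorphisms and cohomological equations}, Nonlinearity 27 (2014), 3005--3029.

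\bibitem{Sz58} G. Szekeres, \emph{Regular iteration of real and complex functions}, Acta Math. 100 (1958), 203--258.

\bibitem{Sz64} G. Szekeres, \emph{Fractional iteration of entire and rational functions}, J. Austral. Math. Soc. 4 (1964), 129--142.

\end{thebibliography}
\end{document}
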